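\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ll}{\mathbb{L}}
\newcommand{\Ii}{\mathbb{I}}
\newcommand{\pcl}{\operatorname{pcl}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\qftp}{\operatorname{qftp}}
\newcommand{\EM}{\operatorname{EM}}
\newcommand{\gen}[1]{\langle #1 \rangle}
\newcommand{\rest}{\mathord{\upharpoonright}}

\title{Universal classes near $\aleph_1$ in ZFC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

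\begin{abstract}
Mazari-Armida and Vasey proved a version of Morley's theorem for universal $\Ll_{\omega_1,\omega}$-sentences that are categorical in $\aleph_0$ or in $\aleph_1$, assuming $2^{\aleph_0}<2^{\aleph_1}$. We prove a stronger statement in ZFC:

\begin{theorem*}
Let $\psi$ be a universal $\Ll_{\omega_1,\omega}$-sentence with $1\le\Ii(\psi,\aleph_1)<2^{\aleph_1}$.
\begin{enumerate}
\item $\psi$ has arbitrarily large models.
\item If $\psi$ is categorical in some infinite cardinal, then it is categorical in every uncountable cardinal.
\end{enumerate}
\end{theorem*}

Neither hypothesis on $\psi$ can be dropped. We construct a universal sentence that is categorical in $\aleph_0$ and has a model in $\aleph_1$ but none in $\aleph_2$, and a non-universal sentence that is categorical in $\aleph_0$ and $\aleph_1$ but has no model in $\aleph_3$.
\end{abstract}

\maketitle

\section{Introduction}

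Shelah \cite{sh83} extended Morley's theorem to $\Ll_{\omega_1,\omega}$ under model-theoretic and set-theoretic hypotheses on every $\aleph_n$. Mazari-Armida and Vasey \cite[3.3, 3.5]{mv} showed that for universal sentences the first two infinite cardinals are enough:

\begin{fact}\label{mv-fact}
Assume $2^{\aleph_0}<2^{\aleph_1}$, and let $\psi$ be a universal $\Ll_{\omega_1,\omega}$-sentence.
\begin{enumerate}
\item Suppose that $\psi$ is categorical in $\aleph_0$ and $1\le\Ii(\psi,\aleph_1)<2^{\aleph_1}$. Then $\psi$ has arbitrarily large models, and it is categorical in all uncountable cardinals or in none.
\item Categoricity of $\psi$ in $\aleph_1$ implies its categoricity in all uncountable cardinals.
\end{enumerate}
\end{fact}

They asked whether the cardinal arithmetic can be removed \cite[4.3]{mv}, and whether an $\aleph_0$-categorical universal class with an uncountable model has to be $\aleph_1$-categorical \cite[4.2]{mv}. We answer both questions. The first answer is positive:

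\medskip
\noindent\textbf{Theorem \ref{main}.}
\textit{Let $\psi$ be a universal $\Ll_{\omega_1,\omega}$-sentence with $1\le\Ii(\psi,\aleph_1)<2^{\aleph_1}$.
\begin{enumerate}
\item $\psi$ has arbitrarily large models.
\item If $\psi$ is categorical in some infinite cardinal, then it is categorical in every uncountable cardinal.
\end{enumerate}}
\medskip

Besides being a theorem of ZFC, this improves Fact \ref{mv-fact}(1) in two ways. Categoricity in $\aleph_0$ is no longer needed for either conclusion. When it does hold, the alternative ``or in none'' does not occur. Thus an $\aleph_0$-categorical universal class in a countable vocabulary has $0$, $1$ or $2^{\aleph_1}$ models of size $\aleph_1$.

The answer to the second question is negative. Example \ref{ex-universal} is a universal sentence that is categorical in $\aleph_0$ and has a model in $\aleph_1$ but none in $\aleph_2$. So both parts of Theorem \ref{main} fail without the bound on $\Ii(\psi,\aleph_1)$.

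One would like Theorem \ref{main}(1) to hold for all sentences, at least for the $\aleph_1$-categorical ones. Shelah \cite{sh75} proved that these have a model in $\aleph_2$, and Baldwin, Laskowski and Shelah \cite[\S1]{bls23} asked whether they have arbitrarily large models. They need not: Example \ref{ex-general} is categorical in $\aleph_0$ and $\aleph_1$ and has no model in $\aleph_3$.

The earlier ZFC results closest to Theorem \ref{main} start from large models. Vasey \cite{vasey} transfers categoricity of a universal sentence among the cardinals above $\beth_{\beth_{\omega_1}}$. Hyttinen and Kangas \cite{hk} assume arbitrarily large models and categoricity in a regular cardinal above $\aleph_1$, and obtain categoricity in all uncountable cardinals for the class of substructures of large models. Baldwin, Laskowski and Shelah \cite{bls23} derive $\omega$-stability of a complete sentence from $\aleph_1$-categoricity and a model of size $(2^{\aleph_0})^+$. Here the large models have to be built.

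We outline the proof. The weak diamond is used in \cite{mv} to obtain amalgamation and stability in $\aleph_0$, and we bypass both. A ZFC theorem from \cite{bls16} gives a definable set carrying a pregeometry. From it we build a family of elements indexed by $2^\omega$ whose quantifier-free types depend continuously on the indices. The idea of such families goes back to Shelah, and Baldwin and Laskowski \cite{bl19} use them to build models of size continuum from an exchange property. Since $\psi$ is universal, every subfamily generates a model. The main step, Lemma \ref{ramsey}, is a Ramsey theorem for the \emph{countably} many types occurring in the family: if it failed, the subfamilies would generate $2^{\aleph_1}$ models. (Laskowski and Shelah \cite{ls} also distinguish models of size $\aleph_1$ by the way their elements split, using forcing.) The lemma yields indiscernibles and hence large models. We then apply it to more carefully chosen families, to show that under categoricity every uncountable model is generated by an indiscernible basis. The use of a basis is as in \cite{hk}.

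We do not obtain a ZFC version of the extension of Fact \ref{mv-fact} to tame classes with primes \cite[4.4]{mv}, and our counterexample to \cite[4.2]{mv} is not first-order.

\section{Preliminaries}

All vocabularies are countable. We write $\gen{X}$ for the substructure generated by $X$, $\qftp$ for the quantifier-free type, and $M\preceq N$ for ``$M$ is an $\Ll_{\infty,\omega}$-elementary substructure of $N$''. The word \emph{elementary} always has this meaning.

\begin{defin}
A sentence is \emph{universal} if it is a countable conjunction of sentences $\forall\bar x\,\phi(\bar x)$, where $\bar x$ is finite and $\phi\in\Ll_{\omega_1,\omega}$ is quantifier-free.
\end{defin}

A structure satisfies a universal sentence $\psi$ exactly when its finitely generated substructures do. We will often use the following consequence. Suppose that quantifier-free types are assigned coherently to the finite tuples from a set $X$, and that each of them is realized in a model of $\psi$. Then there is a model of $\psi$, generated by $X$, in which the tuples have the assigned types.

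Our results cover the $\aleph_0$-categorical universal classes of \cite[3.3]{mv}. The infinite members of such a class are the infinite structures in which every finite tuple has a quantifier-free type realized in the countably infinite member, and this condition is a universal sentence.

The next fact is a case of \cite[IV.1.12]{shbook}. We recall the proof.

\begin{fact}\label{elem}
Let $\psi$ be universal and categorical in an infinite cardinal $\lambda$. If $M\subseteq N$ are models of $\psi$ of size at least $\lambda$, then $M\preceq N$.
\end{fact}
\begin{proof}
Use induction on formulas. Suppose that $\phi$ is absolute between such models and that $\exists x\,\phi(x,\bar a)$ holds in $N$ but not in $M$. We may assume that $M$ and $N$ have size $\lambda$. Build a continuous chain $(M_i)_{i<\lambda^+}$ with $(M_{i+1},M_i,\bar a_i)\cong(N,M,\bar a)$. By Fodor's lemma $\bar a_i=\bar a_j$ for some $i<j$. A witness in $M_{i+1}$ is then a witness in $M_j$, a contradiction.
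\end{proof}

The following theorem of Keisler and Shelah holds in ZFC; see \cite[6.3.2]{baldwin}.

\begin{fact}\label{complete}
If $\psi\in\Ll_{\omega_1,\omega}$ and $1\le\Ii(\psi,\aleph_1)<2^{\aleph_1}$, then some complete $\Ll_{\omega_1,\omega}$-sentence implies $\psi$ and has a model of size $\aleph_1$.
\end{fact}

Let $\psi_0$ be a complete sentence with countable model $M$. By a \emph{type} we mean an $\Ll_{\infty,\omega}$-type of a finite tuple over a finite set, and $\bar b\equiv_A\bar b'$ means that $\bar b$ and $\bar b'$ have the same type over $A$. In $M$ this says that an automorphism fixing $A$ sends $\bar b$ to $\bar b'$. Every model of $\psi_0$ is isomorphic to an elementary extension of $M$ and realizes the same types over $\emptyset$. So statements about types, once checked in $M$, hold in all models of $\psi_0$. Naming the types over $\emptyset$ by predicates turns the models of $\psi_0$ into the atomic models of a first-order theory, which is the setting of \cite{bls16}.

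\begin{defin}
For a finite subset $A$ of a model of $\psi_0$, the \emph{pseudo-algebraic closure} $\pcl(A)$ is the intersection of the elementary submodels containing $A$.
\end{defin}

The set $\pcl(A)$ is countable and contains $\gen{A}$. Whether $b\in\pcl(A)$ depends only on the type of $bA$ \cite[\S2]{bls16}. The next fact is what we need from the density of pseudo-minimal types \cite[Theorem 2.8]{bls16}, which is also a theorem of ZFC.

\begin{fact}\label{bls}
Suppose that $1\le\Ii(\psi_0,\aleph_1)<2^{\aleph_1}$. Then there are a finite $\bar a$ in $M$ and a $1$-type over $\bar a$ whose set $D$ of realizations is disjoint from $\pcl(\bar a)$ and satisfies exchange: for finite $A\supseteq\bar a$ and $b,c\in D$, if $c\in\pcl(Ab)\setminus\pcl(A)$, then $b\in\pcl(Ac)$.
\end{fact}

So for each finite $A\supseteq\bar a$, the operator $X\mapsto\pcl(AX)$ induces a pregeometry on $D$, and we speak of subsets of $D$, or tuples without repetition, being \emph{independent over $A$}. A \emph{generic type} is a type $\tp(y/A)$ with $\bar a\subseteq A$ and $y\in D\setminus\pcl(A)$. By \cite[Lemma 2.6]{bls16} and induction on length we have the \emph{extension property}: if $\bar b$ is independent over $A$ and $A'\supseteq A$ is finite, then some $\bar b'\equiv_A\bar b$ is independent over $A'$.

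We also use the many-models theorem for the order property \cite{gs}.

\begin{fact}\label{order}
Let $\psi$ be an $\Ll_{\omega_1,\omega}$-sentence and $\chi(\bar x,\bar y)$ a first-order formula. Suppose that for every cardinal $\mu$ some model of $\psi$ contains tuples $(\bar d_\alpha)_{\alpha<\mu}$ such that $\chi(\bar d_\alpha,\bar d_\beta)$ holds exactly when $\alpha<\beta$. Then $\Ii(\psi,\kappa)=2^\kappa$ for every uncountable $\kappa$.
\end{fact}

Order $2^\omega$ lexicographically, and let $\Delta(\eta,\nu)$ be the first place at which $\eta$ and $\nu$ differ. Perfect sets are nonempty.

\begin{defin}
A \emph{comb} of length $n$ is a tuple $\eta_1<\dots<\eta_n$ in $2^\omega$ such that $\Delta(\eta_1,\eta_2)<\dots<\Delta(\eta_{n-1},\eta_n)$.
\end{defin}

Subtuples of combs are combs. An uncountable $X\subseteq2^\omega$ has a point that is a limit of $X$ from both sides, and $X$ contains combs of every length that end in this point. The next fact is Blass's partition theorem \cite{blass}; the combs form one of the $(n-1)!$ patterns in that theorem.

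\begin{fact}\label{blass}
Let $P\subseteq2^\omega$ be perfect and let a Borel colouring of $[P]^n$ with finitely many colours be given. There is a perfect $Q\subseteq P$ such that $[Q]^n$ receives at most $(n-1)!$ colours and all combs of length $n$ in $Q$ receive the same colour.
\end{fact}

Finally, the examples use Kuratowski's theorem \cite{kur}.

\begin{fact}\label{kur}
Let $n\ge1$. A set $X$ has size at least $\aleph_n$ if and only if every map $F:[X]^n\to[X]^{<\omega}$ has a \emph{free} set of size $n+1$, that is, a set $W\in[X]^{n+1}$ with $x\notin F(W\setminus\{x\})$ for all $x\in W$.
\end{fact}

\section{Main results}

Throughout this section, $\psi$ is a universal sentence with $1\le\Ii(\psi,\aleph_1)<2^{\aleph_1}$.

\subsection{Continuous families}

\begin{defin}
Let $(\bar b_\eta)_{\eta\in2^\omega}$ be distinct finite tuples of the same length in a model of $\psi$. The family is \emph{continuous} if for each $n$ the map
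\[
(\eta_1,\dots,\eta_n)\mapsto\qftp(\bar b_{\eta_1},\dots,\bar b_{\eta_n})
\]
is locally constant on tuples of distinct indices. It is \emph{continuous over $C$} if $(\bar c\,\bar b_\eta)_\eta$ is continuous for each finite $\bar c$ from $C$. The \emph{type of a comb} is the quantifier-free type of the corresponding sequence of tuples.
\end{defin}

\begin{lemma}\label{ramsey}
Let $(\bar b_\eta)_\eta$ be a continuous family, $P$ a perfect set and $n<\omega$. There is a perfect $Q\subseteq P$ in which any two combs of the same length $\le n$ have the same type.
\end{lemma}
\begin{proof}
It is enough to treat a single length $n$. Suppose that every perfect subset of $P$ contains combs of length $n$ of two different types. We will find $2^{\aleph_1}$ models of size $\aleph_1$.

For $X\subseteq2^\omega$ let $E(X)=\gen{\bar b_\eta:\eta\in X}$, a model of $\psi$. By continuity, the set $S$ of quantifier-free types realized in $E(2^\omega)$ is countable. For perfect $Q$, let $S(Q)\subseteq S$ be the set of types of combs of length $n$ in $Q$.

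\smallskip
\underline{Claim 1}: Every perfect $Q\subseteq P$ has perfect subsets $Q_0,Q_1$ such that $S(Q_0)$ and $S(Q_1)$ are disjoint.

\underline{Proof}: Let $\mathcal U$ be the collection of all $U\subseteq S$ such that $S(R)\subseteq U$ for some perfect $R\subseteq Q$. In the space of compact subsets of $Q$ the perfect sets form a Borel set, and the condition $q\in S(R)$ is open in $R$. Hence $\mathcal U$ is an analytic subset of $2^S$ and has the Baire property.

By Fact \ref{blass}, for each $U\subseteq S$ one of $U$ and $S\setminus U$ lies in $\mathcal U$. So $\mathcal U$ is not meager. By Fact \ref{blass} and our assumption, $U\in\mathcal U$ implies $U\setminus\{q\}\in\mathcal U$ for every $q$. Since $\mathcal U$ is also closed upward, it is invariant under finite changes. By the topological zero-one law \cite[8.47]{kechris} it is comeager. It therefore contains some set together with its complement. $\dagger$

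\smallskip
If $\bar t$ is a tuple of terms in $l$ blocks of variables, let $\bar t[\nu_1,\dots,\nu_l]$ denote its value at $\bar b_{\nu_1},\dots,\bar b_{\nu_l}$. Repeated indices are allowed. The quantifier-free type of this value is a Borel function of the indices.

\smallskip
\underline{Claim 2}: Let $Q,R_1,\dots,R_k$ be perfect subsets of $P$ and let $\bar t$ have $l$ blocks. There are perfect $Q'\subseteq Q$ and $R_i'\subseteq R_i$ such that $\qftp(\bar t[\bar\nu])\notin S(Q')$ for all $\bar\nu$ from $\bigcup_iR_i'$.

\underline{Proof}: Let $r>(l-1)!\,(kl)^l$. By repeated use of Claim 1, choose perfect $Q_1,\dots,Q_r\subseteq Q$ with the sets $S(Q_j)$ pairwise disjoint. Fix homeomorphisms $h_i:2^\omega\to R_i$. Colour $F\in[2^\omega]^l$ by the set of those $j$ for which $\qftp(\bar t[\bar\nu])\in S(Q_j)$ for some $\bar\nu$ from $\bigcup_ih_i[F]$. This is a finite Borel colouring, and each colour is a set of size at most $(kl)^l$. By Fact \ref{blass} there is a perfect $R$ such that $[R]^l$ receives at most $(l-1)!$ colours. Some $j$ belongs to none of these colours. Put $Q'=Q_j$ and $R_i'=h_i[R]$. $\dagger$

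\smallskip
List all finite tuples of terms as $\bar t_0,\bar t_1,\dots$. Applying Claim 2 finitely many times at each level, choose perfect sets $P_s\subseteq P$ for $s\in2^{<\omega}$ such that $P_{s0}$ and $P_{s1}$ are disjoint subsets of $P_s$, and:
\begin{itemize}
\item[$(*)$] if $m\ge1$, $s\in2^m$ and $j\le m$, then $\qftp(\bar t_j[\bar\nu])\notin S(P_s)$ for all $\bar\nu$ from $\bigcup\{P_{s'}:s'\in2^m,\ s'\ne s\}$.
\end{itemize}
We also make the diameters tend to $0$. Let $P_\infty=\bigcap_m\bigcup_{s\in2^m}P_s$, a Cantor set.

We claim that if $X,Y\subseteq P_\infty$ and $X\setminus Y$ is uncountable, then there is no embedding $f:E(X)\to E(Y)$. Given such an $f$, write $f(\bar b_\eta)=\bar t^\eta[\bar\nu^\eta]$ for $\eta\in X\setminus Y$, where $\bar\nu^\eta$ is from $Y$. Then $\eta$ does not occur in $\bar\nu^\eta$. So there are an uncountable $X'\subseteq X\setminus Y$, a tuple $\bar t$ and a node $s_0$ such that for all $\eta\in X'$ we have $\bar t^\eta=\bar t$, $\eta\in P_{s_0}$, and no entry of $\bar\nu^\eta$ lies in $P_{s_0}$. Let $\bar t_j$ consist of $n$ copies of $\bar t$ in disjoint variables. Choose $s\supseteq s_0$ of length greater than $j$ such that $X'\cap P_s$ is uncountable, and a comb $\eta_1,\dots,\eta_n$ in $X'\cap P_s$. Its type belongs to $S(P_s)$ and is realized by its image $\bar t_j[\bar\nu^{\eta_1},\dots,\bar\nu^{\eta_n}]$. This contradicts $(*)$.

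Finally, identify a subset of $P_\infty$ with $\omega_1\times\omega_1$. The models $E(Z\times\omega_1)$, for $\emptyset\ne Z\subseteq\omega_1$, have size $\aleph_1$ and are pairwise nonisomorphic. This is the desired contradiction.
\end{proof}

\begin{cor}\label{blueprint}
Let $(\bar b_\eta)_\eta$ be a continuous family. There are perfect sets $Q_1\supseteq Q_2\supseteq\cdots$ and quantifier-free types $\Phi_n$ such that:
\begin{enumerate}
\item every comb of length $n$ in $Q_n$ has type $\Phi_n$;
\item for each linear order $J$ there is a model $\EM(J)$ of $\psi$ generated by distinct tuples $(\bar b_j)_{j\in J}$ whose increasing $n$-term subsequences realize $\Phi_n$;
\item $\Phi_n$ is invariant under permutations of its $n$ blocks of variables.
\end{enumerate}
\end{cor}
\begin{proof}
Lemma \ref{ramsey} gives (1). The $\Phi_n$ are coherent because subtuples of combs are combs, and this gives (2). Suppose that (3) fails. Then $\Phi_n$ is changed by swapping two adjacent blocks $k$ and $k+1$. Let $J$ be a cardinal $\mu$ with $k-1$ points added below it and $n-k-1$ points added above it. In $\EM(J)$, append to each $\bar b_\alpha$, $\alpha<\mu$, the tuples indexed by the added points. The resulting sequence is ordered by a quantifier-free formula that does not depend on $\mu$. This contradicts Fact \ref{order}.
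\end{proof}

We will also need indiscernibles over an uncountable part of the family.

\begin{cor}\label{extend}
Let $(y_\eta)_\eta$ be a family of elements that is continuous over a countable set $C$. There is a perfect $R$ such that $\gen{C\cup\{y_\nu:\nu\in R\}}$ extends to arbitrarily large models of $\psi$.
\end{cor}
\begin{proof}
Write $C$ as an increasing union of finite sets $C_k$. We choose perfect sets $Q_0\supseteq Q_1\supseteq\cdots$ and $R_s$, for $s\in2^{<\omega}$, with the following properties. The sets $Q_0$ and $R_\emptyset$ are disjoint, $R_{s0}$ and $R_{s1}$ are disjoint subsets of $R_s$, the diameters of the $R_s$ tend to $0$, and:
\begin{itemize}
\item[$(**)$] for $n\le k$, the quantifier-free type over $C_k$ of $(y_{\nu_s})_{s\in2^k}{}^\frown(y_{\eta_1},\dots,y_{\eta_n})$ is the same for all $\nu_s\in R_s$ and all combs $\eta_1,\dots,\eta_n$ in $Q_k$.
\end{itemize}
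At step $k$, start with disjoint candidates for $Q_k$ and the $R_s$. Let $h:2^\omega\to Q_k$ and $h_s:2^\omega\to R_s$ be the canonical homeomorphisms given by the splitting nodes; a tuple is a comb if and only if its image is. The family
\[
\bar b_\xi=C_k{}^\frown(y_{h_s(\xi)})_{s\in2^k}{}^\frown y_{h(\xi)}
\]
is continuous. Let $P$ be given by Lemma \ref{ramsey} for lengths up to $2^k+k$. Take a comb of length $2^k+1$ in $P$. Let $P_s$ ($s\in2^k$) be small clopen neighbourhoods in $P$ of its first $2^k$ points, and $P^*$ one of its last point. Any transversal of the $P_s$, followed by any comb in $P^*$, is a comb. So $(**)$ holds once we shrink $R_s$ to $h_s[P_s]$ and $Q_k$ to $h[P^*]$.

Let $R=\bigcap_k\bigcup_{s\in2^k}R_s$. Fix $n$ and a finite subset $B$ of $C\cup\{y_\nu:\nu\in R\}$. For all large $k$, the combs of length $n$ in $Q_k$ have a single quantifier-free type over $B$. It does not depend on $k$, since the $Q_k$ decrease. These types are coherent, so we can adjoin a sequence of new elements, of any length, whose increasing tuples realize them.
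\end{proof}

\subsection{Large models}

Fix any complete sentence $\psi_0$ that implies $\psi$ and has an uncountable model; one exists by Fact \ref{complete}. Let $M$ be its countable model, and let $\bar a$ and $D$ be as in Fact \ref{bls}.

\begin{construction}\label{tree}
A \emph{stage} consists of a finite set $A\subseteq M$ of \emph{parameters} containing $\bar a$, a finite maximal antichain $T\subseteq2^{<\omega}$, and nonempty tuples $(\bar b_s)_{s\in T}$ from $D$ whose concatenation is independent over $A$. We pass from one stage to the next by one of two moves.
\begin{itemize}
\item \emph{Splitting $s$.} Replace $\bar b_s$ by tuples $\bar b_{s0}$ and $\bar b_{s1}$, each having the same type as $\bar b_s$ over $A$ and the other tuples.
\item \emph{Adding parameters.} Enlarge $A$, and replace $(\bar b_s)_{s\in T}$ by a sequence with the same type over the old $A$.
\end{itemize}
In both cases the result must again be a stage. By the extension property, splitting is always possible.

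Consider an $\omega$-sequence of moves that starts with $T=\{\emptyset\}$ and eventually splits every node. Let $C$ be the set of all parameters used. Given a finite $\bar c$ from $C$ and distinct $\eta_1,\dots,\eta_m\in2^\omega$, consider the stages at which $\bar c\subseteq A$ and the $\eta_i$ extend distinct members $s_i$ of $T$. The type of $(\bar c,\bar b_{s_1},\dots,\bar b_{s_m})$ is the same at all these stages, since neither move changes it. Assign its quantifier-free part to $(\bar c,\bar b_{\eta_1},\dots,\bar b_{\eta_m})$. We obtain a model $E$ of $\psi$, generated by $C$ and a family $(\bar b_\eta)_\eta$ that is continuous over $C$.
\end{construction}

\begin{theorem}\label{large}
$\psi$ has arbitrarily large models.
\end{theorem}
\begin{proof}
Run Construction \ref{tree} with splitting moves only, and apply Corollary \ref{blueprint}(2).
\end{proof}

Both categoricity transfers will go through the following criterion.

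\begin{lemma}\label{basis}
Let $p$ be a generic type over $A\subseteq M$. Suppose that:
\begin{enumerate}
\item for each $n$, all $n$-tuples of realizations of $p$ that are independent over $A$ have the same quantifier-free type over $A$;
\item if $M\preceq N$ and $J\subseteq p(N)$ is infinite and independent over $A$, then $\gen{AJ}\preceq N$.
\end{enumerate}
Then $\psi_0$ has at most one model in each uncountable cardinal.
\end{lemma}
\begin{proof}
Let $N\succeq M$ be uncountable. By the extension property, $p(N)$ has an infinite subset $J_0$ that is independent over $A$. The elementary submodel $\gen{AJ_0}$ satisfies the $\Ll_{\omega_1,\omega}$-formula saying that every element is a term in $A$ and realizations of $p$. Hence $N=\gen{A\cup p(N)}$.

Let $J$ be a basis of $p(N)$ over $A$. Since the pseudo-algebraic closure of a finite set is countable, $|J|=|p(N)|=|N|$. By (2), $\gen{AJ}$ contains the pseudo-algebraic closure of each of its finite subsets. So it contains $p(N)$, and $N=\gen{AJ}$. By (1), the isomorphism type of $N$ is determined by $|J|$.
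\end{proof}

\subsection{Categoricity in an uncountable cardinal}

\begin{lemma}\label{minimal}
Suppose that $\psi$ is categorical in an uncountable cardinal $\lambda$. There is a generic type $p$, over some $A$, such that for each finite $A'\supseteq A$ and each $n$, all $n$-tuples of realizations of $p$ that are independent over $A'$ have the same quantifier-free type over $A'$.
\end{lemma}
\begin{proof}
It is enough to find $p$ that works for $n=1$ and all $A'$. Indeed, two $n$-tuples can then be compared with a third that is independent over both, by changing one entry at a time.

Suppose that there is no such $p$. We run Construction \ref{tree} with single elements $y_s$. When $s$ is to be split, let $A$ be the current set of parameters and let $\bar z$ list the other current elements. The generic type $\tp(y_s/A\bar z)$ has realizations $y,y'$ outside $\pcl(A')$, for some finite $A'\supseteq A\bar z$, with different quantifier-free types over $A'$. By extension we may assume that $yy'$ is independent over $A'$. Split $s$ into $y$ and $y'$. Then add the parameters $A'$, keeping $y,y'$ and replacing $\bar z$ by some $\bar z'\equiv_{Ayy'}\bar z$ that is independent over $A'yy'$.

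In the resulting family the $y_\eta$ have pairwise different quantifier-free types over the countable set $C$. By Corollary \ref{extend}, some model of $\psi$ of size $\lambda$ realizes uncountably many quantifier-free types over a countable set.

On the other hand, by categoricity this model is $\EM(\lambda)$. Each countable subset of it lies in $\EM(X)$ for some countable $X\subseteq\lambda$. The quantifier-free type of an element over $\EM(X)$ is determined by a term and by the position of finitely many ordinals relative to $X$. As $\lambda$ is well-ordered, there are only countably many possibilities. This is a contradiction.
\end{proof}

\begin{theorem}\label{uncountable}
If $\psi$ is categorical in an uncountable cardinal $\lambda$, then it is categorical in every uncountable cardinal.
\end{theorem}
\begin{proof}
Let $p$ and $A$ be as in Lemma \ref{minimal}, and let $M\preceq N$. Adjoin to $N$ a set $I$ of $\lambda$ new elements, as follows. Over each finite $A'$ with $A\subseteq A'\subseteq N$, any $n$ distinct elements of $I$ are given the quantifier-free type of $n$ realizations of $p$ that are independent over $A'$. These types are coherent, so we obtain a model $N^+=\gen{N\cup I}$ of $\psi$.

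Let $A'$ be as above, and let $J\subseteq p(N)$ be infinite and independent over $A'$. Any $n$ distinct elements of $J\cup I$ have the same quantifier-free type over $A'$. Therefore
\[
\gen{A'J}\preceq\gen{A'JI}\preceq N^+,
\]
the first by a back-and-forth argument with finite partial injections of the generators, and the second by Fact \ref{elem}. Such a $J$ exists for every $A'$. So each finite subset of $N$ lies in an elementary submodel of $N^+$ that is contained in $N$, and the Tarski--Vaught test gives $N\preceq N^+$. It follows that $\gen{AJ}\preceq N$ for every infinite $J\subseteq p(N)$ independent over $A$. By Lemma \ref{basis}, $\psi_0$ has at most one model in each uncountable cardinal.

Since $N\preceq N^+$, Fact \ref{elem} also shows that the model of $\psi$ of size $\lambda$ satisfies $\psi_0$. Recall that $\psi_0$ was an arbitrary complete sentence implying $\psi$ and having an uncountable model. If $\psi\wedge\neg\psi_0$ had an uncountable model, Fact \ref{complete} would give a second such sentence, incompatible with $\psi_0$, and the model of size $\lambda$ would satisfy both. So all uncountable models of $\psi$ satisfy $\psi_0$. Existence in each cardinal follows from Theorem \ref{large}.
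\end{proof}

\subsection{Categoricity in $\aleph_0$}

In this subsection $\psi$ is categorical in $\aleph_0$. By Fact \ref{elem}, its infinite models are exactly the models of $\psi_0$, and all inclusions between them are elementary. A finitely generated infinite model would have no proper elementary extension. Hence finitely generated substructures of $M$ are finite.

We may assume that quantifier-free types determine types. To see this, expand the infinite models by a predicate for each type over $\emptyset$. Let $M^+$ be the expansion of $M$, and let $\psi^+$ say that each finite tuple has a quantifier-free type realized in $M^+$. Since $M^+$ is ultrahomogeneous, every countable model of $\psi^+$ embeds into it. Since inclusions between infinite models of $\psi$ are elementary, the new predicates have their intended meaning in every countably infinite model of $\psi^+$, and hence in every infinite one. So $\psi$ and $\psi^+$ have the same number of models in each infinite cardinal, and we replace $\psi$ by $\psi^+$.

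In particular, the model $E$ of Construction \ref{tree} now satisfies $\psi_0$, and its tuples have the full types that occur in the construction. For the rest of the subsection, types and independence are taken over $\bar a$, which we suppress. An independent tuple is always a tuple from $D$.

\begin{defin}
Let $y\bar c$ be independent. A \emph{guard} for $(y,\bar c)$ is a finite $B\subseteq D$ such that $By\bar c$ is independent and $y'\bar c\equiv y\bar c$ whenever $y'\equiv_By$ and $y'\notin\pcl(By\bar c)$.
\end{defin}

Whether $B$ is a guard depends only on the type of $By\bar c$. The point of the definition is that $B$ is independent from $\bar c$, yet controls the type of $y$ over $\bar c$.

\begin{lemma}\label{guard}
If $y\bar c$ is independent, then $(y,\bar c)$ has a guard.
\end{lemma}
\begin{proof}
Put $\bar b=y\bar c$. We first claim that there is a finite $A\subseteq D$, with $A\bar b$ independent, such that $\bar b\bar b'\equiv\bar b'\bar b$ whenever $\bar b'\equiv_A\bar b$ and $A\bar b\bar b'$ is independent. If not, run Construction \ref{tree} from $\bar b_\emptyset=\bar b$ without adding parameters. Each $\bar b_s$ has the type of $\bar b$. Taking the other current tuples as $A$, we can split $s$ so that $\bar b_{s0}\bar b_{s1}\not\equiv\bar b_{s1}\bar b_{s0}$. Then $\bar b_\eta\bar b_\nu\not\equiv\bar b_\nu\bar b_\eta$ for all $\eta\ne\nu$. This contradicts Corollary \ref{blueprint}(3) for the family $(\bar a\bar b_\eta)_\eta$.

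Now choose $\bar c_0\equiv_{Ay}\bar c$ with $Ay\bar c\bar c_0$ independent, and let $B=A\bar c_0$. Suppose that $y'\equiv_By$ and $y'\notin\pcl(By\bar c)$. Then $y'\bar c_0\equiv_Ay\bar c_0\equiv_Ay\bar c$, so the claim gives
\[
(y,\bar c,y',\bar c_0)\equiv(y',\bar c_0,y,\bar c).
\]
Comparing the third and second entries, we get $y'\bar c\equiv y\bar c_0\equiv y\bar c$.
\end{proof}

\begin{theorem}\label{countable}
If $\psi$ is categorical in $\aleph_0$, then it is categorical in every uncountable cardinal.
\end{theorem}
\begin{proof}
We run Construction \ref{tree} with single elements $y_s$, splitting level by level. When $T=2^n$, and before any node of $T$ is split, we do the following. For each $s\in2^n$ and each $\bar c$ from the finite set $\gen{\bar a,y_t:t\in2^n}$ such that $y_s\bar c$ is independent, we add a guard for $(y_s,\bar c)$ to the parameters. By extension, the guard can be chosen independent over the current parameters and all the $y_t$. By exchange, the $y_t$ then remain independent over the enlarged set of parameters, so they need not be moved. The resulting family has the following property.
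\begin{itemize}
\item[(a)] Let $\eta_1,\dots,\eta_m$ be distinct, let $\bar c$ be from $\gen{\bar a,y_{\eta_1},\dots,y_{\eta_m}}$, and suppose that $y_{\eta_m}\bar c$ is independent. Then $y_\nu\bar c\equiv y_{\eta_m}\bar c$ for all $\nu$ close enough to $\eta_m$.
\end{itemize}
Indeed, choose $n$ such that the $\eta_i\rest n$ are distinct. One of the sets $B$ added at level $n$ is a guard for $(y_{\eta_m},\bar c)$. If $\nu\ne\eta_m$ and $\nu\rest n=\eta_m\rest n$, then $y_\nu\equiv_By_{\eta_m}$ and $y_\nu\notin\pcl(By_{\eta_1}\dots y_{\eta_m})$. This proves (a).

Apply Corollary \ref{blueprint} to $(\bar ay_\eta)_\eta$. The model $\EM(\omega)$ is isomorphic to $M$. By homogeneity we may therefore assume that $M=\gen{\bar aI}$, where $I\subseteq D$ is infinite and independent, and any $n$ distinct elements of $I$, in any order, have the type of a comb of length $n$ in $Q_n$. Fix distinct $e,e'\in I$. We show:
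\begin{itemize}
\item[(b)] If $xx'\equiv ee'$, and both $x\bar c$ and $x'\bar c$ are independent, then $x\bar c\equiv x'\bar c$.
\end{itemize}
We may assume that $xx'=ee'$. Choose a finite $I_0\subseteq I$ containing $e$ and $e'$ such that $\bar c$ is from $\gen{\bar aI_0}$, and choose $j\in I\setminus I_0$. List $I_0$ as $i_1,\dots,i_m$ with $i_m=e$. Take a comb $\eta_1,\dots,\eta_m$ in $Q_{m+1}$ such that $\eta_m$ is a limit of $Q_{m+1}$ from the right. For $\nu\in Q_{m+1}$ just to the right of $\eta_m$, the tuple $\eta_1,\dots,\eta_m,\nu$ is a comb, so
\[
(y_{\eta_1},\dots,y_{\eta_m},y_\nu)\equiv(i_1,\dots,i_m,j).
\]
By (a), $e\bar c\equiv j\bar c$. In the same way $e'\bar c\equiv j\bar c$. This proves (b).

Let $p=\tp(e'/e)$. Let $yy'\bar c$ be a tuple of realizations of $p$ that is independent over $e$, and let $z$ realize $p$ outside $\pcl(eyy'\bar c)$. Applying (b) to the pairs $(e,z)$ and $(e,y)$, we get
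\[
ey\bar c\equiv zy\bar c\equiv ze\bar c.
\]
The same holds with $y'$ in place of $y$, so $ey\bar c\equiv ey'\bar c$. Changing one entry at a time, as in Lemma \ref{minimal}, we see that $p$ satisfies Lemma \ref{basis}(1) over $A=\bar ae$. Condition (2) holds because all inclusions between infinite models are elementary. Lemma \ref{basis} and Theorem \ref{large} finish the proof.
\end{proof}

Theorems \ref{large}, \ref{uncountable} and \ref{countable} together give the main result.

\begin{theorem}\label{main}
Let $\psi$ be a universal $\Ll_{\omega_1,\omega}$-sentence with $1\le\Ii(\psi,\aleph_1)<2^{\aleph_1}$.
\begin{enumerate}
\item $\psi$ has arbitrarily large models.
\item If $\psi$ is categorical in some infinite cardinal, then it is categorical in every uncountable cardinal.
\end{enumerate}
\end{theorem}

\section{Examples and open questions}

By \cite[4.1]{mv}, a universal sentence can be categorical in all large cardinals and not in $\aleph_1$. Our first example shows that the bound on $\Ii(\psi,\aleph_1)$ is needed even for $\aleph_0$-categorical sentences. The use of free sets to limit the size of locally finite structures is as in \cite{bkl}. What is new here is that \emph{every} infinite substructure is generic.

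\begin{example}\label{ex-universal}
\textit{There is a universal sentence that is categorical in $\aleph_0$ and has a model of size $\aleph_1$, but no model of size $\aleph_2$.}

The vocabulary has a constant $0$, unary functions $f_i$ for $i<\omega$, and a binary function $\vee$. We define finite structures $F_0\subsetneq F_1\subsetneq\cdots$, starting with $F_0=\{0\}$.

Given $F_n$, we form a finite collection of \emph{pieces}, each a copy of some $F_m$ with $m\le n$. The first piece is $F_n$ itself. Whenever $B\cong F_m$ is a piece, $A$ is a substructure of $B$, $j<m$, and $g:A\to F_j$ is an embedding, we add a further piece. It is a copy of $F_j$, glued to $B$ along $g$, whose other elements are new. The indices decrease, so the process stops. Each added piece meets the union of the earlier ones in a substructure of a single earlier piece. By induction, the operations of two pieces agree on their intersection, and three elements that pairwise lie in a common piece all lie in one piece.

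Let $F_{n+1}$ be the union of the pieces together with a new element $d$. Keep the operations of the pieces. Let the $f_i(d)$ enumerate $F_{n+1}$, and put $x\vee y=d$ whenever no piece contains both $x$ and $y$.

By induction $x,y\in\gen{x\vee y}$ for all $x,y$, so every substructure of $F_{n+1}$ is generated by one element. Hence every proper substructure lies in a piece, and every substructure is isomorphic to some $F_m$. Let $\psi$ say that any two elements generate a copy of some $F_m$. This sentence is universal, and in its models every finitely generated substructure is a copy of some $F_m$.

\emph{Categoricity in $\aleph_0$.} Let $N\models\psi$ be infinite, let $A$ be a finite substructure of $N$, and let $g:A\to F_j$ be an embedding. Choose finite substructures $A\subseteq A_1\subsetneq A_2$ of $N$ with $|A_1|>|F_j|$. Identify $A_2$ with some $F_{n+1}$. Then $A_1$ lies in a piece $B\cong F_m$, and $m>j$. A copy of $F_j$ was glued to $B$ along $g$, so $F_j$ embeds into $N$ over $A$. By back and forth, all countably infinite models are isomorphic to $M=\bigcup_nF_n$.

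\emph{A model of size $\aleph_1$.} Fix $b\in F_1\setminus F_0$. Let $A$ be a substructure of $F_k$ omitting $b$, where $k\ge1$. One of the pieces of $F_{k+3}$ is a copy of $F_{k+1}$ that meets $F_{k+2}$ exactly in $A$. It properly extends $A$ and omits $b$. Iterating, we find a proper infinite substructure of $M$. By categoricity, every countably infinite model has a proper countable extension, and a chain of length $\omega_1$ gives the model.

\emph{No model of size $\aleph_2$.} Among any three elements of $F_{n+1}$, either two generate $F_{n+1}$ or all three lie in one piece. By induction, one of any three elements lies in the substructure generated by the other two. So the map $\{x,y\}\mapsto\gen{x,y}$ has no free triple in any model of $\psi$, and Fact \ref{kur} applies.

By Theorem \ref{main}, $\psi$ has $2^{\aleph_1}$ models of size $\aleph_1$.
\end{example}

\begin{remark}\label{variant}
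Assuming arbitrarily large models does not help. For the finite subsets $s$ of a linear order, define structures $F_s$ with $F_s\cap F_t=F_{s\cap t}$ by the same recursion, but take all the $F_t$ with $t\subsetneq s$ as the initial pieces. Make every choice depend only on the order type of $s$. The proof of categoricity in $\aleph_0$ is unchanged. For any cardinal $\mu$, the union of the $F_s$ over finite $s\subseteq\mu$ is a model. Let $d_\alpha$ generate $F_{\{\alpha\}}$. There is an $i$ such that, for $\alpha\ne\beta$, we have $f_i(d_\alpha\vee d_\beta)=d_\alpha$ exactly when $\alpha<\beta$. By Fact \ref{order}, this $\aleph_0$-categorical universal sentence has $2^\kappa$ models in every uncountable $\kappa$.
\end{remark}

The second example shows that universality is needed in Theorem \ref{main}(1). It is modelled on the torsor construction of Hart and Shelah \cite{hs}, with a parity condition that forbids free sets.

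\begin{example}\label{ex-general}
\textit{There is an $\Ll_{\omega_1,\omega}$-sentence that is categorical in $\aleph_0$ and $\aleph_1$ and has a model of size $\aleph_2$, but no model of size $\aleph_3$.}

A model consists of an infinite set $I$ and the following data. Let $G$ be the group of finite subsets of $[I]^2$ under symmetric difference. For each $u\in[I]^2$ there is a set $T_u$ on which $G$ acts freely and transitively. For each $w\in[I]^3$ and each choice $\bar t$ of elements $t_u\in T_u$, $u\in[w]^2$, there is a finite set $c(\bar t)\subseteq I\setminus w$. We require:
\begin{enumerate}
\item Let $w=u\cup\{a\}$ and $v\in[I]^2$, and replace $t_u$ by $t_u+\{v\}$. If $v=\{a,b\}$ with $b\notin w$, this changes $c(\bar t)$ by adding or removing $b$. Otherwise it leaves $c(\bar t)$ unchanged.
\item For each $W\in[I]^4$ and each choice $\bar t$ of elements $t_u\in T_u$, $u\in[W]^2$, the number of $x\in W$ such that $x\in c(\bar t\rest[W\setminus\{x\}]^2)$ is odd.
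\end{enumerate}
The universe is the disjoint union of $I$ and the $T_u$, so it has size $|I|$. The fibres, the action of the generators $\{v\}$, and $c$ are given by finitary relations, and the requirements form an $\Ll_{\omega_1,\omega}$-sentence.

Choose base points $t_u\in T_u$ for all $u$. They give a map $\beta:[I]^3\to[I]^{<\omega}$, where $\beta(w)$ is the value of $c$ at the base points. By (1), $\beta$ determines the model. For $W\in[I]^4$ put
\[
Z_\beta(W)=\{x\in W:x\in\beta(W\setminus\{x\})\}.
\]
These sets determine $\beta$. Replacing $t_u$ by $t_u+\{v\}$ has no effect on $\beta$ if $v$ meets $u$. Otherwise it replaces $Z_\beta(u\cup v)$ by $Z_\beta(u\cup v)\mathbin{\triangle}v$ and changes no other $Z_\beta(W)$. In particular parities are preserved. So the maps that arise from models are exactly the maps $\beta$ with $\beta(w)\cap w=\emptyset$ for which every $Z_\beta(W)$ has odd size.

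\emph{Sizes of models.} Such a $\beta$ has no free set of size $4$, so $|I|\le\aleph_2$ by Fact \ref{kur}. Conversely, if $|I|\le\aleph_2$, take $F:[I]^3\to[I]^{<\omega}$ with no free set of size $4$. For each $W$ choose one $x_W\in W$ with $x_W\in F(W\setminus\{x_W\})$. The map $\beta$ defined by $Z_\beta(W)=\{x_W\}$ has finite values, since $\beta(w)\subseteq F(w)$, and so gives a model.

\emph{Categoricity.} Let $\beta$ and $\beta'$ come from two models on the same set $I$, where $|I|\le\aleph_1$. Put $\gamma(w)=\beta(w)\mathbin{\triangle}\beta'(w)$. Every $Z_\gamma(W)$ has even size. Write $I$ as the union of a continuous increasing chain of countable sets $I_\alpha$ closed under $\gamma$, with $I_0=\emptyset$. Order each $I_{\alpha+1}$ in type at most $\omega$. For $x\in I_{\alpha+1}$, let $K_\alpha(x)$ consist of the initial segment ending in $x$, together with the elements of $\gamma(w)$ for all triples $w$ in that segment. This is a finite set.

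Given $W\in[I]^4$, let $\alpha$ be least with $W\subseteq I_{\alpha+1}$. Then $W\not\subseteq I_\alpha$. Call a pair $u\subseteq W$ \emph{good for $W$} if $u\not\subseteq I_\alpha$ and $W\subseteq K_\alpha(x)$ for some $x\in u$. A pair $u$ is good for only finitely many $W$, because $u$ determines $\alpha$. Let $H_W$ be the graph on $W$ whose edges are the complements of the good pairs.

Every $x\in Z_\gamma(W)$ lies on an edge of $H_W$. Indeed, let $w=W\setminus\{x\}$. As $x\in\gamma(w)$, we have $w\not\subseteq I_\alpha$, and $W\subseteq K_\alpha(x')$ for the largest element $x'$ of $w$. So $w$ contains a good pair.

All edges of $H_W$ lie in one component. Indeed, two disjoint edges come from disjoint good pairs $u$ and $u'$. An element of $u\setminus I_\alpha$ and an element $x\in u'$ with $W\subseteq K_\alpha(x)$ form a good pair, and its complement meets both edges.

Thus $Z_\gamma(W)$ is a set of even size inside one component of $H_W$. Joining its elements in pairs by paths, we write it as the symmetric difference of a set $H_W'$ of edges. For each $u$, let
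\[
g_u=\{v\in[I\setminus u]^2:v\in H'_{u\cup v}\}.
\]
This set is finite, since $u$ is good for $u\cup v$ whenever $v\in g_u$. Replacing each base point $t_u$ of the first model by $t_u+g_u$ changes every $Z_\beta(W)$ by $Z_\gamma(W)$. It therefore turns $\beta$ into $\beta'$, and the two models are isomorphic.
\end{example}

By Shelah's theorem \cite{sh75}, $\aleph_3$ cannot be replaced by $\aleph_2$ in Example \ref{ex-general}.

We close with three questions that our methods do not settle. The sentences in Example \ref{ex-universal} and Remark \ref{variant} have infinitely many quantifier-free $1$-types, so they say nothing about the first-order case of \cite[4.2]{mv}. For that case see \cite{pal}, and \cite{bl73} for Horn theories.

\begin{question}
Is every $\aleph_0$-categorical universal first-order theory $\aleph_1$-categorical?
\end{question}

By Theorem \ref{main}, a counterexample would have $2^{\aleph_1}$ models of size $\aleph_1$. The same is true of a counterexample to the next statement.

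\begin{question}
If a universal $\Ll_{\omega_1,\omega}$-sentence is categorical in some $\lambda>\aleph_1$, must it have arbitrarily large models?
\end{question}

Example \ref{ex-general} shows that one cannot remove the large model from the main theorem of \cite{bls23} by deriving its existence from categoricity. The problem studied there remains open:

\begin{question}
Does ZFC prove that every $\aleph_1$-categorical complete $\Ll_{\omega_1,\omega}$-sentence is $\omega$-stable?
\end{question}

\end{document}
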